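\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\Kfp}{\mathcal{K}_{\mathit{fp}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{{\ast\ast}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\kto}{\rightsquigarrow}

\begin{document}

\title{$D$-Ultrafilter Monads via Kleisli Categories}
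\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek and Sousa proved that, in a complete symmetric monoidal closed category with a $\ast$-cogenerator $D$, the $D$-ultrafilters form a submonad of the double-dualization monad, and that this submonad is the codensity monad of the finitely presentable objects. We give a short proof. The condition defining $D$-ultrafilters singles out a class of Kleisli arrows which is evidently closed under composition. This yields the submonad for every cogenerator, and a single application of the $\ast$-property identifies it with the codensity monad.
\end{abstract}

\maketitle

\section{Introduction}

The codensity monad of the embedding of finite sets into sets is the ultrafilter monad (Kennison and Gildenhuys \cite{KG}). For finite-dimensional vector spaces one obtains double dualization instead (Leinster \cite{L}). Ad\'amek and Sousa \cite{AS} found a common generalization. Let $\ck$ be a complete, symmetric monoidal closed category with a cogenerator $D$, let $\Kfp$ be the full subcategory of finitely presentable objects, and write $X^\ast=[X,D]$. The \emph{object of $D$-ultrafilters} on $X$ is the largest subobject $TX$ of $X^\dd$ which, for each $a:X\to A$ with $A\in\Kfp$, is mapped by $a^\dd$ into the subobject $A$ of $A^\dd$. Their main result \cite[Theorem 4.5]{AS} says that if $D$ is a $\ast$-cogenerator, then $T$ is a submonad of $(-)^\dd$ and is the codensity monad of $\Kfp\hookrightarrow\ck$.

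We prove this theorem by passing to the Kleisli category of $(-)^\dd$, which contains $\ck$ as a subcategory. Call a Kleisli arrow $\varphi:Z\kto X$ \emph{tame} if
\[
a\circ\varphi \text{ lies in } \ck\qquad\text{for every } a:X\to A \text{ in $\ck$ with } A\in\Kfp .
\]
Tame arrows are closed under composition, and the definition of $TX$ says that it represents the tame arrows into $X$. So $T$ comes from an adjunction, and is a monad for that reason. The $\ast$-property says that tame arrows into $X$ correspond to cones over the finitely presentable objects under $X$. So $T$ is the codensity monad.

The complete argument consists of Lemmas \ref{L:faithful}, \ref{L:kleisli} and \ref{L:tame}, which translate the definitions, and the proof of Theorem \ref{T:main}. It uses no result of \cite{AS}. Section \ref{S:ex}, which is not needed for the proof, discusses when the hypothesis on $D$ holds and shows that it cannot be omitted.

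\vspace{3mm}

\textbf{On codensity monads.} We use their standard description by limits, see \cite[Section X.3]{ML} and \cite{L}. For an object $X$ let $C_X:X/\Kfp\to\ck$ be the diagram sending $a:X\to A$ to $A$. If every $C_X$ has a limit $\psi_a:TX\to A$, then the codensity monad of $\Kfp\hookrightarrow\ck$ exists and takes $X$ to $TX$. Its unit, its action on morphisms $h:X\to Y$, and its multiplication are determined by
\begin{equation}\label{eq:cod}
\psi_a\cdot\eta^T_X=a,\qquad \psi_c\cdot Th=\psi_{c\cdot h},\qquad \psi_a\cdot\mu^T_X=\psi_{\psi_a},
\end{equation}
where $a$ ranges over $X/\Kfp$ and $c$ over $Y/\Kfp$.

\vspace{3mm}

\textbf{Related work.} The proof in \cite{AS} establishes, by separate diagram chases, that the unit of $(-)^\dd$ is monic, that $T$ is a functor, that $TX$ is the limit of $C_X$, that the two resulting actions on morphisms agree, and that the inclusion into $(-)^\dd$ preserves the unit and the multiplication. The closest later result is due to Do\~na Mateo \cite[Theorem 1.15]{DM}. By a computation with Kan extensions it produces a monad morphism from the codensity monad to any monad which is the right Kan extension of its own restriction. This morphism is monic if the unit of the latter monad is. That result can replace the last part of the original proof, but it does not identify the subobject obtained. In our proof one universal property gives the functor, the monad structure, the inclusion and the limit cone. Lenke, Wittrock, Milius and Urbat \cite{LWMU} give short proofs for many concrete codensity monads, including examples from \cite{AS}. Their theorem starts from a duality and a dense functor chosen for the example at hand, rather than from a $\ast$-cogenerator.

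Two ideas behind our proof are known. Moss and Perrone \cite[Section 4]{MP} obtain a submonad from a subcategory of a Kleisli category, namely that of thunkable morphisms, by constructing a right adjoint. We do the same with tame arrows. The description of the Kleisli arrows of a codensity monad as natural operations (that is, cones) goes back to Linton \cite{Li}; see also \cite[Section 2.5]{Av}. What we add is the observation that $D$-ultrafilters are exactly what connects the two.

\section{$\ast$-cogenerators}\label{S:cog}

Fix a complete, symmetric monoidal closed category $(\ck,\otimes,I)$ and a cogenerator $D$, i.e., an object for which $\ck(-,D)$ is faithful. The contravariant functor $(-)^\ast=[-,D]$ is adjoint to itself: there is a natural transformation $\eta_X:X\to X^\dd$ with $\eta_X^\ast\cdot\eta_{X^\ast}=\id$, and the maps
\begin{equation}\label{eq:adj}
\ck(Z,Y^\ast)\to\ck(Y,Z^\ast),\qquad f\mapsto f^\ast\cdot\eta_Y,
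\end{equation}
are bijections. The induced monad $(-)^\dd$, with unit $\eta$ and multiplication $\mu_X=(\eta_{X^\ast})^\ast$, is the \emph{double-dualization monad}.

\begin{definition}[\cite{AS}]\label{D:star}
The cogenerator $D$ is a \emph{$\ast$-cogenerator} if, for each $X$, the morphisms $a^\ast:A^\ast\to X^\ast$ with $a\in X/\Kfp$ form a colimit cocone of the diagram
\[
C_X^\ast:(X/\Kfp)^{\op}\to\ck,\qquad (X\xrightarrow{a}A)\mapsto A^\ast .
\]
\end{definition}

\begin{notation}
Let $\ck_D$ be the category with the same objects as $\ck$ in which an \emph{arrow} $Z\kto X$ is a morphism $X^\ast\to Z^\ast$ of $\ck$. Its composition, written $\circ$, is that of $\ck$ in reverse order. By \eqref{eq:adj}, this is the Kleisli category of $(-)^\dd$.
\end{notation}

\begin{lemma}\label{L:faithful}
The identity-on-objects functor $\ck\to\ck_D$, $h\mapsto h^\ast$, is faithful.
\end{lemma}

\begin{proof}
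The functor $\ck(I,(-)^\ast)\cong\ck(-,D)$ is faithful, hence so is $(-)^\ast$.
\end{proof}

From now on we regard $\ck$ as a subcategory of $\ck_D$: a morphism $h:Z\to X$ is identified with the arrow $Z\kto X$ given by $h^\ast$. The word \emph{morphism} and the symbol $\to$ are reserved for $\ck$. We write $e_X:X^\dd\kto X$ for the arrow given by $\eta_{X^\ast}:X^\ast\to X^{\ast\ast\ast}$. The next lemma records the usual properties of the counit of a Kleisli adjunction.

\begin{lemma}\label{L:kleisli}
Every arrow $Z\kto X$ equals $e_X\circ f$ for a unique morphism $f:Z\to X^\dd$. Moreover, for all objects $X$ and morphisms $h:X\to Y$,
\begin{equation}\label{eq:e}
e_X\circ\eta_X=\id_X,\qquad e_Y\circ h^\dd=h\circ e_X,\qquad e_X\circ\mu_X=e_X\circ e_{X^\dd}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:adj} for $Y=X^\ast$. Read in $\ck$, the three equations are the identity $\eta_X^\ast\cdot\eta_{X^\ast}=\id$, the naturality of $\eta$ at $h^\ast$, and the naturality of $\eta$ at $\eta_{X^\ast}$.
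\end{proof}

In particular $\eta_X$ is split monic in $\ck_D$, and therefore monic in $\ck$.

\section{$D$-ultrafilters}\label{S:ultra}

\begin{definition}[\cite{AS}]\label{D:ultra}
The \emph{derived subobject} of $a:X\to A$, where $A\in\Kfp$, is the monomorphism $a'$ in the pullback
\[
\xymatrix{A'\ar[r]^{a'}\ar[d]&X^{\dd}\ar[d]^{a^{\dd}}\\ A\ar[r]_{\eta_A}&A^{\dd}}
\]
The intersection $i_X:TX\to X^\dd$ of the derived subobjects of all $a\in X/\Kfp$ is the \emph{object of $D$-ultrafilters} on $X$.
\end{definition}

As in \cite{AS}, these intersections are understood to exist. This follows from completeness whenever $\Kfp$ is essentially small or $\ck$ is wellpowered. No other size assumption is used.

\begin{definition}
An arrow $\varphi:Z\kto X$ is \emph{tame} if $a\circ\varphi$ lies in $\ck$ for every $a\in X/\Kfp$.
\end{definition}

\begin{example}
Take $\ck=\Set$ and $D=\{0,1\}$. An arrow $1\kto X$ is a function $\cp X\to\{0,1\}$, that is, a collection $\cu$ of subsets of $X$. It is tame iff for each function $a$ from $X$ to a finite set $A$ the collection $\{R\subseteq A\mid a^{-1}(R)\in\cu\}$ is a principal ultrafilter. This is a familiar characterization of ultrafilters, see \cite[Lemma 3.3]{AS}.
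\end{example}

\begin{lemma}\label{L:tame}
The arrow $t_X=e_X\circ i_X:TX\kto X$ is tame, and every tame arrow $Z\kto X$ equals $t_X\circ k$ for a unique morphism $k:Z\to TX$.
\end{lemma}

\begin{proof}
A morphism $f:Z\to X^\dd$ factorizes through the derived subobject of $a$ iff $a^\dd\cdot f=\eta_A\cdot b$ for some morphism $b:Z\to A$. By Lemma \ref{L:kleisli}, composing with $e_A$ turns this into the equivalent equation
\[
a\circ e_X\circ f=b .
\]
Hence $f$ factorizes through $i_X$ iff $e_X\circ f$ is tame. The lemma follows, since every arrow is $e_X\circ f$ for a unique $f$, and $i_X$ is monic.
\end{proof}

\section{The codensity monad of the embedding $\Kfp\hookrightarrow\ck$}\label{S:main}

\begin{theorem}\label{T:main}
Let $\ck$ be a complete, symmetric monoidal closed category. For every cogenerator $D$ the subobjects $i_X:TX\to X^\dd$ form a submonad $\TT$ of the double-dualization monad. If $D$ is a $\ast$-cogenerator, then $\TT$ is the codensity monad of $\Kfp\hookrightarrow\ck$.
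\end{theorem}

\begin{proof}
(i) \emph{The submonad.} All morphisms of $\ck$ are tame. If $\varphi:Z\kto X$ and $\chi:W\kto Z$ are tame and $a\in X/\Kfp$, then $a\circ\varphi\in Z/\Kfp$, so $a\circ\varphi\circ\chi$ lies in $\ck$. Thus the tame arrows form a category $\ct$ with
\[
\ck\subseteq\ct\subseteq\ck_D .
\]
Lemma \ref{L:tame} says that the inclusion $\ck\hookrightarrow\ct$ has a right adjoint $X\mapsto TX$ with counit $t$. Let $\TT=(T,\eta^T,\mu^T)$ be the induced monad on $\ck$. As for any adjunction \cite[Sections IV.1 and VI.1]{ML}, we have
\begin{equation}\label{eq:t}
t_X\circ\eta^T_X=\id_X,\qquad t_Y\circ Th=h\circ t_X,\qquad t_X\circ\mu^T_X=t_X\circ t_{TX}.
\end{equation}
Substituting $t=e\circ i$ and using \eqref{eq:e} gives
\begin{align*}
e_X\circ i_X\circ\eta^T_X&=e_X\circ\eta_X,\\
e_Y\circ i_Y\circ Th&=e_Y\circ h^\dd\circ i_X,\\
e_X\circ i_X\circ\mu^T_X&=e_X\circ e_{X^\dd}\circ i_X^\dd\circ i_{TX}
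 =e_X\circ\mu_X\circ i_X^\dd\circ i_{TX}.
\end{align*}
By Lemma \ref{L:kleisli} we may cancel the leading $e$ from the two ends of each line. What remains says that $i$ is a monad morphism.

(ii) \emph{The limit.} Let $D$ be a $\ast$-cogenerator. Since $t_X$ is tame, the arrows
\[
\psi_a=a\circ t_X\qquad(a\in X/\Kfp)
\]
form a cone of $C_X$ in $\ck$. Let $b_a:Z\to A$ be any cone of $C_X$. Then $(b_a^\ast)$ is a cocone of $C_X^\ast$, so by Definition \ref{D:star} there is a unique arrow $\varphi:Z\kto X$ with $a\circ\varphi=b_a$ for all $a$. These very equations show that $\varphi$ is tame. By Lemma \ref{L:tame} there is a unique morphism $k:Z\to TX$ with $t_X\circ k=\varphi$, equivalently, with $\psi_a\cdot k=b_a$ for all $a$. Hence $(\psi_a)$ is a limit cone.

Finally, composing the equations \eqref{eq:t} on the left with $a$, $c$ and $a$, respectively, gives the equations \eqref{eq:cod}. So $\TT$ is the codensity monad.
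\end{proof}

The characterization of $\TT$ in \cite[Corollary 4.8]{AS} also follows quickly, and it holds without the $\ast$-property.

\begin{corollary}\label{C:largest}
For every cogenerator $D$, the monad $\TT$ is the largest among the submonads of $(-)^\dd$ whose unit is invertible at all objects of $\Kfp$.
\end{corollary}

\begin{proof}
For $A\in\Kfp$ the arrow $t_A=\id_A\circ t_A$ lies in $\ck$, because $t_A$ is tame. It is monic by Lemma \ref{L:tame} and satisfies $t_A\cdot\eta^T_A=\id_A$, so $\eta^T_A$ is invertible.

Let $j:S\to(-)^\dd$ be a submonad with $\eta^S_A$ invertible for all $A\in\Kfp$. From $e_A\circ j_A\circ\eta^S_A=\id_A$ we get, for every $a:X\to A$ in $X/\Kfp$,
\[
a\circ e_X\circ j_X=e_A\circ j_A\circ Sa=(\eta^S_A)^{-1}\cdot Sa .
\]
Thus $e_X\circ j_X$ is tame, and $j_X$ factorizes through $i_X$.
\end{proof}

\section{Further Examples}\label{S:ex}

To apply the theorem one needs to recognize $\ast$-cogenerators. The following criterion is \cite[Proposition 2.7]{AS}, stated here for cogenerators. We include a short proof.

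\begin{proposition}\label{P:dense}
Suppose that $\ck$ has a dense full subcategory $\ch$ with $H^\ast\in\Kfp$ for all $H\in\ch$. Then the cogenerator $D$ is a $\ast$-cogenerator.
\end{proposition}

\begin{proof}
By density, the functor $\ck\to[\ch^{\op},\Set]$, $K\mapsto\ck(-,K)$, is fully faithful, so it reflects colimits. It therefore suffices that each $\ck(H,-)$, $H\in\ch$, takes the cocone $(a^\ast)$ to a colimit. Put $B=H^\ast$. By \eqref{eq:adj} the resulting cocone is isomorphic to
\[
\ck(A,B)\to\ck(X,B),\qquad u\mapsto u\cdot a\qquad(a\in X/\Kfp).
\]
Since $B\in\Kfp$, every $b:X\to B$ is itself an index, and $b$ is the image of $\id_B$ at that index. Further, the diagram sends $\id_B$ at the index $u\cdot a$ to $u$ at the index $a$. So any two elements with the same image are connected in the diagram, and the cocone is a colimit.
\end{proof}

\begin{examples}
The criterion applies to the cogenerators considered in \cite{AS}. For sets, vector spaces, semilattices, and $M$-sets over a finite commutative monoid $M$, these are $\{0,1\}$, the ground field, the two-element chain, and $\cp M$. Let $\ch$ consist of the finitely generated free algebras; their duals are the finite powers of $D$, which are finitely presentable. For posets and graphs, $D$ is the two-element chain and the complete graph with loops on two vertices, respectively. Here let $\ch$ consist of all finite objects.
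\end{examples}

\begin{example}
The second assertion of Theorem \ref{T:main} fails for general cogenerators. Let $\ck$ be the lattice $\cp\mathbb{N}$ with a new top element $\top$ adjoined. It is a complete Heyting algebra and an algebraic lattice, hence a cartesian closed, locally finitely presentable category. Its finitely presentable objects are $\top$ and the finite sets. In a poset every object is a cogenerator, and we choose $D=\emptyset$.

Let $X$ be the set of even numbers. Then $X^\ast$ is the set of odd numbers, and $X^\dd=X$. The only finitely presentable object above $X$ is $\top$, so the codensity monad takes $X$ to $\top$. As there is no morphism $\top\to X^\dd$, the codensity monad is not a submonad of $(-)^\dd$.

In \cite[Remark 4.10]{AS} it is asked whether, for locally finitely presentable $\ck$ and any finitely presentable cogenerator, the largest submonad of Corollary \ref{C:largest} is the codensity monad. As posed, this question thus has a negative answer. The example says nothing about strong cogenerators.
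\end{example}

\begin{remark}
The proof of Theorem \ref{T:main} never uses finite presentability, so $\Kfp$ can be replaced by any full subcategory for which the intersections exist. Likewise, $(-)^\dd$ can be replaced by any monad $S$ with monic unit on a complete category $\ck$. Indeed, $\ck$ is then a subcategory of the Kleisli category of $S$, and Lemma \ref{L:kleisli} holds with $e_X$ given by $\id_{SX}$. The unique arrow $\varphi$ needed in part (ii) exists whenever the morphisms $Sa$ form a limit cone of $S\cdot C_X$. This is the \emph{limit property} of \cite[Section 6]{AS}, so the version of the theorem used there has the same proof.
\end{remark}

\end{document}
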